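# Designing Social Learning: When Is One Pooling Interval Enough?

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the model of Smirnov and Starkov, in which consumers buy selfishly and commit to review rules that serve later buyers. Their main theorem states that the optimal rule pools one interval of experiences and reveals the rest. We show that this is false, even for normal utilities, and replace it. Under weaker assumptions, all equilibria, Markov or not, are payoff-equivalent and have a common interval structure. There can be infinitely many pooling intervals. If the log-likelihood ratio has a log-concave density, extreme experiences are revealed at every discount factor $\beta$. For normal utilities with signal-to-noise ratio $d$, one interval is optimal whenever $\beta\le5/6$, but not when $\beta$ is close to one. As $d\to\infty$, the transition occurs at $\log\frac1{1-\beta}=(\frac{961}{512}+o(1))d^2$.

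## 1 Introduction

Society learns about a product only while somebody keeps buying it. A reviewer who cares about later consumers therefore has a reason to hide a mildly disappointing experience. By giving the same review after mildly bad and mildly good experiences, she keeps the next consumer willing to buy.

Smirnov and Starkov (2025) build an infinite-horizon model around this observation. Their Theorem 1 asserts that a reviewer with commitment uses a *single pool*. One interval of experiences receives a review that leaves the next consumer indifferent, and every other experience is disclosed.

Their proof relies on welfare being convex in the public belief above the purchase threshold. We show that it need not be. A favorable public belief lets future reviewers conceal bad news credibly, and this benefit can have diminishing returns. Where it does, a reviewer gains by merging two reviews even though both would lead to a purchase.

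We obtain four results. First, we describe what all equilibria have in common, without assuming smooth densities, a monotone likelihood ratio, or Markov strategies. Second, we show that extreme experiences are disclosed at every discount factor under a log-concavity condition, and that without the condition this can fail at every discount factor. Third, we give conditions under which the single pool is optimal for impatient reviewers and suboptimal for patient ones. Fourth, for normal utilities we locate the boundary between these cases, with the exact constant as experiences become precise.

Section 2 discusses earlier work and Section 3 sets up the model. Section 4 explains the failure of convexity in an example. Section 5 states the results and Section 6 concludes. The proofs are in the Appendix.

## 2 Literature Review

The model, and the idea that pooling near the purchase threshold is valuable, come from Smirnov and Starkov (2025). Our comments concern the commitment model in the arXiv version of their paper. The last supplementary lemma before the proof of their Theorem 1 claims that, conditional on a purchase, a reviewer likes best to induce her own belief. Convexity is deduced from this claim. The comparison is valid against lower induced beliefs. A higher induced belief, however, lets successors carry out plans that would otherwise be infeasible.

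Bénabou and Vellodi (2025) obtain polarized disclosure in a related three-period model with hard information. The effect studied here needs at least four periods.

In Kremer, Mansour and Perry (2014) and Che and Hörner (2018), a planner encourages exploration while retaining the information she withholds. The same is true in Koh and Li (2026), who allow heterogeneous tastes. Arieli, Babichenko, Shaiderman and Shi (2024) prove that interval policies are optimal for a sender who learns over time and seeks adoption. In our setting withheld information is lost, so those results do not apply.

Our static tools are known. Convex price functions come from Dworczak and Martini (2019), and Dizdar and Kováč (2020) give a direct proof of their existence. That two messages per interval suffice is due to Kleiner, Moldovanu and Strack (2021) and Arieli, Babichenko, Smorodinsky and Yamashita (2023). Our log-concavity condition is used by Smith, Sørensen and Tian (2021) in observational learning. Lemma 2 uses the running-extremum approach to optimal stopping of Darling, Liggett and Taylor (1972). Our contribution is to determine the curvature of the endogenous value function.

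## 3 The Model

### 3.1 Primitives

**Product.** Quality is $\theta\in\{L,H\}$ and the price is $c\in(L,H)$. Conditional on $\theta$, consumption utilities are independent draws from a distribution $F_\theta$ with mean $\theta$. The two distributions are mutually absolutely continuous. Let $Z=\frac{dF_H}{dF_L}(v)$ be the likelihood ratio of an experience $v$. Throughout, $\mathbb P$ and $\mathbb E$ are **conditional on $\theta=L$**, so $\mathbb EZ=1$.

**Assumption.** *The distribution of $Z$ has no atoms and has support $[0,\infty)$.*

The assumptions of Smirnov and Starkov imply this one.

**Consumers.** Consumer $C_t$, $t=1,2,\dots$, observes the public history and assigns probability $p_t<1$ to $H$. She buys if and only if $p_t\ge\bar p:=(c-L)/(H-L)$.

**Reviews.** Before consuming, a buyer publicly commits to a *rule*, a possibly random map from her experience to a review. She chooses it to maximize the expected surplus of later consumers, discounted by $\beta\in(0,1)$. A consumer who does not buy leaves no review. We write $\delta=1-\beta$.

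### 3.2 Histories, State Variables, Strategies

A public history lists past rules and reviews. We represent a belief $p$ by its normalized odds
$$x=\frac p{1-p}\cdot\frac{1-\bar p}{\bar p}.$$
A purchase has expected surplus $(c-L)(1-p)(x-1)$, so it occurs exactly when $x\ge1$. The buyer's private odds are then $Y=xZ$, and the next public odds are $X=\mathbb E[Y\mid\text{review}]$.

A *single-pool rule* has cutoffs $0<l<1<r<\infty$ with $\mathbb E[Y\mid l<Y<r]=1$. It stops purchases when $Y<l$, induces $X=1$ when $l<Y<r$, and reveals $Y$ when $Y>r$. We identify rules that differ only in labels, on null sets, or in what they disclose upon stopping.

### 3.3 Maximization Problem and Equilibrium Definition

**Definition.** *An equilibrium assigns a rule to every public history with $x\ge1$. Continuation payoffs are measurable, beliefs follow Bayes' rule given the announced rules, and every rule is optimal given the later ones.*

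This includes the stationary Markov equilibria of Smirnov and Starkov. By a change of measure, welfare at belief $p$ equals $(c-L)(1-p)$ times $\mathbb E\sum_{t\ge1}\beta^{t-1}(x_t-1)^+$. Let $W(x)$ be the largest value of this expectation when $x_1=x$. Then $W=0$ on $(0,1)$, and
$$W(x)=x-1+\beta\max_{\text{rules}}\mathbb E\,W(X),\qquad x\ge1. \tag{1}$$
A rule is *optimal at $x$* if it attains this maximum. Convexity of $W$ in $x$ is equivalent to convexity of optimal welfare in $p$.

## 4 Four-Period Model with Commitment

For this illustration only, let $\beta=1$, and let $Z$ equal $1/2$ or $2$ with probabilities $2/3$ and $1/3$. Write $W_n$ for the value with $n$ consumers left. Then $W_1(x)=(x-1)^+$, and
$$W_2(x)=\max\{(5x-4)/3,\ 2(x-1)\},\qquad x\ge1.$$
This function jumps at $1$ and is convex afterwards, which is the shape that calls for a single pool.

Now consider $W_3$ near $x=2$. Just above $2$, both experiences lead to a purchase and disclosure is optimal. Just below $2$, it is optimal to mix the bad experience with enough of the good one to induce $X=1$. Hence
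$$W_3(x)=\begin{cases}3(x-1)+\dfrac{x}{3(2x-1)}&\text{just below }2,\\[2mm](26x-23)/9&\text{just above }2.\end{cases}$$
At $x=2$ the slope falls from $80/27$ to $78/27$. Below that point, better odds also reduce the cost of concealing bad news. Above it, there is nothing left to conceal. A first reviewer whose private odds could lie slightly on either side of $2$ would strictly gain by pooling them.

## 5 Infinite-Horizon Model with Commitment

### 5.1 The Structure of Equilibria

Let $\Pi_j=Z_1\cdots Z_j$ be a product of independent copies of $Z$, with $\Pi_0=1$. Define
$$\Lambda=\sum_{j\ge1}\frac{\beta^j}{j}\,\mathbb E(1-\Pi_j)^+\ \le\ \log\frac1\delta .$$

**Theorem 1.** *A stationary Markov equilibrium exists. Every equilibrium has continuation value $W$ and uses optimal rules after every history.*

*For each $x\ge1$ there are a cutoff $l\in[e^{-\Lambda},1)$ and at most countably many disjoint bounded open intervals in $(l,\infty)$, called blocks. The first block is $(l,\hat r)$ with $\hat r>1$. Under every rule optimal at $x$, almost surely:*

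1. *purchases stop if and only if $Y<l$;*
2. *if $Y$ lies in a block, then $X$ lies in the same block;*
3. *every other $Y>l$ is revealed.*

*Some optimal rule uses at most two reviews in each block.*

Thus noise is unavoidable, because experiences in $(l,1)$ always lead to a purchase. The next question is how far the noise extends.

### 5.2 Extreme Experiences

Call experiences *log-concave* if $\log Z$ has a log-concave density. Normal utilities with a common variance are an example.

**Theorem 2.**

1. *If experiences are log-concave, then for every $\beta$ there is $\bar y<\infty$ such that every optimal rule, at every $x\ge1$, reveals all $Y>\bar y$.*
2. *There are $F_L,F_H$ satisfying all the assumptions of Smirnov and Starkov with the following property. For every $\beta$ and every $x\ge1$, every optimal rule pools experiences in infinitely many blocks, located at arbitrarily high odds.*

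Part 1 recovers the main qualitative claim of Smirnov and Starkov at all discount factors. The distortions originate at the purchase threshold, and log-concave noise smooths them out farther up. In part 2, rare and very bad experiences cluster around isolated values. Each cluster recreates the effect of Section 4 at a higher belief.

### 5.3 When One Pool Is Optimal

Say that experiences have a *thin lower tail* if $\mathbb P(Z<a\varepsilon)/\mathbb P(Z<\varepsilon)\to0$ as $\varepsilon\to0$, for every $a\in(0,1)$. Normal utilities have this property too.

**Theorem 3.**

1. *If $W$ is convex on $[1,\infty)$, a single-pool rule is optimal at every $x\ge1$. If it is not convex and the lower tail is thin, no single-pool rule is optimal at any sufficiently large $x$.*
2. *If experiences are log-concave and $\beta$ is small enough, the equilibrium is unique and uses single-pool rules.*
3. *If the lower tail is thin and $\beta$ is close enough to one, no equilibrium uses only single-pool rules.*

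The failure in part 3 occurs on the path of play, since one single-pool review produces arbitrarily high odds with positive probability.

**Theorem 4.** *Let $F_\theta=\mathcal N(\theta,\sigma^2)$ and $d=(H-L)/\sigma$.*

1. *If $\beta\le5/6$ or $\log(1/\delta)\le d^2/4$, the equilibrium is unique and uses single-pool rules.*
2. *Fix $\varepsilon>0$ and let $d$ be sufficiently large. The conclusion of part 1 holds whenever*
$$\log(1/\delta)\le\Big(\frac{961}{512}-\varepsilon\Big)d^2 .$$
*No equilibrium uses only single-pool rules when $\log(1/\delta)\ge(\frac{961}{512}+\varepsilon)d^2$.*

Two forces determine the curvature of $W$. The option to stop makes it convex. The need to adjust the pool, so that the next consumer stays willing to buy, makes it concave. Patient reviewers stop rarely and use wide pools, so the second force eventually prevails at some beliefs.

## 6 Conclusion

Altruistic reviewers always obscure experiences near the purchase threshold. With log-concave experiences they disclose the extremes, and if they are also impatient, one vague review is enough. Patient reviewers can need more, even with normal utilities.

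We have not determined the exact set of discount factors that support a single pool for a fixed $d$. Nor have we shown that log-concavity makes the number of pools finite.

## References

Arieli, I., Y. Babichenko, D. Shaiderman and X. Shi (2024). Persuading while learning. arXiv:2407.13964.

Arieli, I., Y. Babichenko, R. Smorodinsky and T. Yamashita (2023). Optimal persuasion via bi-pooling. *Theoretical Economics* 18, 15–36.

Bénabou, R. and N. Vellodi (2025). (Pro-)social learning and strategic disclosure. *American Economic Journal: Microeconomics* 17(4), 102–125.

Bertsekas, D. and S. Shreve (1978). *Stochastic Optimal Control: The Discrete-Time Case*. Academic Press.

Che, Y.-K. and J. Hörner (2018). Recommender systems as mechanisms for social learning. *Quarterly Journal of Economics* 133, 871–925.

Darling, D., T. Liggett and H. Taylor (1972). Optimal stopping for partial sums. *Annals of Mathematical Statistics* 43, 1363–1368.

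Dizdar, D. and E. Kováč (2020). A simple proof of strong duality in the linear persuasion problem. *Games and Economic Behavior* 122, 407–412.

Dworczak, P. and G. Martini (2019). The simple economics of optimal persuasion. *Journal of Political Economy* 127, 1993–2048.

Kleiner, A., B. Moldovanu and P. Strack (2021). Extreme points and majorization: Economic applications. *Econometrica* 89, 1557–1593.

Koh, A. and R. Li (2026). Balanced social learning. arXiv:2610.25814.

Kremer, I., Y. Mansour and M. Perry (2014). Implementing the "wisdom of the crowd". *Journal of Political Economy* 122, 988–1012.

Sion, M. (1958). On general minimax theorems. *Pacific Journal of Mathematics* 8, 171–176.

Smirnov, A. and E. Starkov (2025). Designing social learning. *European Economic Review* 178. arXiv:2405.05744.

Smith, L., P. Sørensen and J. Tian (2021). Informational herding, optimal experimentation, and contrarianism. *Review of Economic Studies* 88, 2527–2554.

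Spitzer, F. (1956). A combinatorial lemma and its application to probability theory. *Transactions of the American Mathematical Society* 82, 323–339.

Strassen, V. (1965). The existence of probability measures with given marginals. *Annals of Mathematical Statistics* 36, 423–439.

## Appendix

### A.1 Supplementary Lemmas

Let $W_n$ be the value with $n$ consumers left. Put $S_n=\sum_{j<n}\beta^j$ and $R_n(x)=W_n(x)-S_n(x-1)$. Then $R_0=0$, and
$$R_n(y)=S_n(1-y)\quad(y<1),\qquad R_{n+1}(x)=\beta\max_{\text{rules}}\mathbb ER_n(X)\quad(x\ge1). \tag{2}$$
The statements below concern $2\le n\le\infty$. We omit the index when $n=\infty$, so $S=1/\delta$.

**Lemma 1.**

(a) *$R_n$ is upper semicontinuous, $0<R_n\le S_n$, and $R_n(1)\ge\beta\mathbb E(1-Z)^+$. Also $\|R_{n+1}-R_n\|_\infty\le\beta^n$. The maximum in (2) is attained by a rule that is Borel in $x$.*

(b) *On $[1,\infty)$, $R_n$ is nonincreasing and $S_n$-Lipschitz.*

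*Proof.* (a) Write $X=xM$. The joint laws of $(Z,M)$ with $\mathbb E[Z\mid M]=M$ form a compact metric space that does not depend on $x$. If $R_n$ is bounded and upper semicontinuous, then $\mathbb ER_n(xM)$ is jointly upper semicontinuous in $x$ and this law. Its maximum is therefore upper semicontinuous and has a Borel maximizer (Bertsekas and Shreve, 1978, Proposition 7.33).

The bounds follow by induction, using full disclosure for the lower ones. The uniform limit $R$ is upper semicontinuous and solves (2).

(b) Suppose $R_n$ is nonincreasing on $[1,\infty)$. Let $x'>x\ge1$, and let $M$ be optimal at $x'$. At $x$, merge the reviews with $xM<1\le x'M$ with a random fraction of those with $xM\ge1$, so that the merged review induces odds $1$. This is possible because $\mathbb E[xM-1;\,x'M\ge1]\ge x-1\ge0$.

The resulting odds satisfy $X\le x'M$, and $X\ge1$ whenever $x'M\ge1$. Thus $R_n(X)\ge R_n(x'M)$, and $R_{n+1}(x)\ge R_{n+1}(x')$. Induction and a limit give monotonicity. The Lipschitz bound follows because $W_n$ is nondecreasing. ∎

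**Lemma 2.** *For each $m\ge1$ there are $N_H,N_L\ge1$ with $N_L\ge e^{-\Lambda}N_H$ such that $W_n(y)\ge N_Hy-N_L$ for $y\ge m$, with equality at $y=m$.*

*Proof.* Let $\tau$ be the number of purchases under optimal play from $m$. Set $N_H=\mathbb E\sum_{t<\tau}\beta^t\Pi_t$ and $N_L=\mathbb E\sum_{t<\tau}\beta^t$. Then $W_n(m)=N_Hm-N_L$. Using the same rules from $y\ge m$ preserves all these purchases, which gives the inequality.

Let $T$ be independent of play, with $\mathbb P(T=t)=\delta\beta^t$ for $t\ge0$. The identity of Spitzer (1956) states that $\mathbb E\min_{j\le T}\Pi_j=e^{-\Lambda}$. We have $\mathbb P(T<\tau)=\delta N_L$ and $\mathbb E[\Pi_\tau;\tau\le T]=1-\delta N_H$. Since $T$ is memoryless,
$$e^{-\Lambda}\le\mathbb P(T<\tau)+\mathbb E\Big[\min_{\tau\le j\le T}\Pi_j;\ \tau\le T\Big]=\delta N_L+e^{-\Lambda}(1-\delta N_H).\qquad∎$$

**Lemma 3.** *Fix $x\ge1$. There is a convex nonincreasing function $\phi\ge R_n$ on $(0,\infty)$ with $\mathbb E\phi(Y)=\max\mathbb ER_n(X)$. Call $y$ a contact point if $\phi(y)=R_n(y)$.*

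(a) *A rule attains the maximum if and only if, almost surely, $X$ is a contact point and either $X=Y$ or both lie in the same maximal open interval on which $\phi$ is affine.*

(b) *For some $l\in[e^{-\Lambda},1)$ we have $\phi(y)=S_n(1-y)$ exactly on $(0,l]$. The next maximal affine interval is $(l,\hat r)$, with $\hat r>1$.*

*Proof.* Work first with beliefs. Welfare $V_n$ is bounded and upper semicontinuous on $[0,1]$. Let $\nu$ be the unconditional law of the private belief. By Strassen (1965), a law $\nu'$ of public beliefs is feasible exactly when $\int g\,d\nu'\le\int g\,d\nu$ for all continuous convex $g$. The minimax theorem (Sion, 1958) shows that the optimal value is
$$\max_{\nu'}\inf_g\Big\{\int(V_n-g)\,d\nu'+\int g\,d\nu\Big\}=\inf_g\Big\{\max(V_n-g)+\int g\,d\nu\Big\}.$$
In terms of odds, $\max\mathbb ER_n(X)$ is the infimum of $\mathbb E\phi(Y)$ over convex $\phi\ge R_n$.

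A minimizing sequence is locally bounded, because its members are convex and nonnegative and $Y$ has full support. A subsequence converges locally uniformly, and the limit is a minimizer by Fatou's lemma. Part (a) is the condition for equality in $\mathbb ER_n(X)\le\mathbb E\phi(X)\le\mathbb E\phi(Y)$. The endpoints of the affine intervals can be ignored because $Y$ has no atoms.

For (b), let $\psi(y)=\phi(y)+S_n(y-1)\ge W_n(y)\ge0$. This function is positive on $[1,\infty)$. Let $l<1$ be its largest zero, with $l=0$ if it has none. By minimality, $\psi=0$ on $(0,l]$.

There are no contact points in $(l,1)$, and no open affine interval contains $l$. By (a), almost every point of $(l,1)$ lies in an open affine interval containing a contact point $m\ge1$. This interval must be $(l,\hat r)$ for some $\hat r>1$. By Lemma 2, the slope of $\psi$ on it is at least $N_H$. Hence $0\le\psi(l+)\le N_Hl-N_L$, so $l\ge e^{-\Lambda}$.

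Finally, an optimal $X$ has mean $x\ge1$ and is sometimes below $1$. So there is a contact point $m>1$, and $\phi(m)\le R_n(1)\le\phi(1)$. Thus $\phi$ is nonincreasing on $(0,1]$. By Lemma 1(b), its running minimum is again a convex majorant of $R_n$. By minimality, it equals $\phi$. ∎

We call $\phi$ the *price function* at $x$. The *blocks* are its maximal open affine intervals in $(l,\infty)$, and each contains a contact point. Define $r\in(1,\hat r]$ by $\mathbb E[Y\mid l<Y<r]=1$. It is finite because $\mathbb E[Y\mid Y>l]>1$.

Let $-\eta$ be the slope of $\phi$ on the first block, and put
$$P=\mathbb P(l<Y<r),\qquad s=S_n-\eta>0,\qquad G(x')=\mathbb E\phi(x'Z).$$
By Jensen's inequality, $R_{n+1}\le\beta G$ on $[1,\infty)$, with equality at $x$.

**Lemma 4.** *For each $y_0>1$ there is $\zeta>0$ such that $R(x')\le R(x)-\zeta(x'-x)$ for $1\le x<x'\le y_0$. When $n=\infty$, any block with a contact point in $(1,y_0]$ lies below $y_0+S/\zeta$.*

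*Proof.* The price function is nonincreasing and has slope $-S$ on $(0,\delta)$. So $R\le\beta G$ gives the first claim with $\zeta=\beta S\,\mathbb E[Z;\,y_0Z<\delta]$. On a block as in the second claim, $\phi$ must then have slope at most $-\zeta$. The bound follows from $0\le\phi\le S$. ∎

We use two calculus facts. First, suppose $\log Z$ has a bounded continuous density $f$, and put $q(y)=f(\log(y/x))$. Writing $\phi(y)=\phi(\infty)+\int(t-y)^+\phi''(dt)$ shows that $G$ is $C^2$, with
$$x^2G''(x)=\int y\,q(y)\,\phi''(dy),\qquad \int y\,\phi''(dy)=\phi(0+)-\phi(\infty). \tag{3}$$
This holds for every bounded convex $\phi$.

Second, write $\underline\partial^2g(x)\ge a$ if, for some number $b$,
$$g(x')\ge g(x)+b(x'-x)+(a/2+o(1))(x'-x)^2\quad\text{as }x'\to x.$$
If $g$ is continuous and this holds at every interior point with some $a>0$, then $g$ is strictly convex. Indeed, $g$ minus an affine function cannot have an interior maximum. Subtracting a second antiderivative shows that a continuous lower bound on $\underline\partial^2g$ also bounds $g''$ in the sense of distributions.

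For log-concave experiences, define
$$A_l=(1-l)q(l),\qquad A_r=(r-1)q(r),\qquad D=P-A_l-A_r .$$
Let $\bar r$ solve $\mathbb E[Z\mid\delta<Z<\bar r]=1$. Let $x_0=\bar re^{-t^*}$, where $t^*$ is a mode of $f$.

**Lemma 5.** *Let experiences be log-concave.*

(a) *The law of $xZ$ conditional on an interval increases stochastically in $x$ and in both endpoints. In particular, $r\le\bar r$.*

(b) *We have $0\le D<P$. If $A_l\alpha_l+A_r\alpha_r=-D$, there are $l_\varepsilon=le^{\alpha_l\varepsilon+o(\varepsilon)}$ and $r_\varepsilon=re^{\alpha_r\varepsilon+o(\varepsilon)}$ such that $e^\varepsilon Y$ has conditional mean $1$ on $(l_\varepsilon,r_\varepsilon)$.*

(c) *If $q$ is nondecreasing on $[l,r]$, as it is when $x\ge x_0$, then $D<A_r$.*

*Proof.* Translates of a log-concave density have monotone likelihood ratios, which gives (a).

For (b), consider $\mathbb E[e^\varepsilon Y-1;\ l<e^\varepsilon Y<r]$. Its derivatives in $\varepsilon$, $\log l$ and $\log r$ at $\varepsilon=0$ are $D$, $A_l$ and $A_r$. Part (a) gives $D\ge0$, and the implicit function theorem gives the endpoints.

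For (c), put $w=P/q(r)$. The density of $\log(r/Y)$ on the pool is at most $q(r)$. Hence
$$P(1-1/r)=\mathbb E[1-Y/r;\ l<Y<r]\ge q(r)\int_0^w(1-e^{-t})\,dt .$$
It follows that $r\ge w/(1-e^{-w})\ge1+w/2$. Thus $P\le2A_r$, and $D<A_r$. ∎

**Lemma 6.**

(a) *If $R_n$ is convex on $[1,\infty)$, then $\phi=R_n$ on $\{1\}\cup[r,\infty)$, and the single pool $(l,r)$ is optimal. Under strict convexity it is the only optimal rule.*

(b) *Let experiences be log-concave. Suppose that, whenever $R_n$ is convex on $[1,\infty)$, each $x>1$ satisfies*
$$D<P/2 \tag{4}$$
*or*
$$s\,l\,q(l)\,(r-1)^2q(r)>\eta\,rP^2 . \tag{5}$$
*Then $R$ is strictly convex on $[1,\infty)$.*

*Proof.* (a) Suppose a block contains a contact point $m>1$. On the part of the block in $[1,\infty)$, the convex function $R_n-\phi\le0$ has an interior zero, so it vanishes. The only possible block with no such contact point is $(l,r)$, on which $X=1$. Both claims now follow from Lemma 3(a) and continuity.

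(b) Suppose $R_n$ is convex on $[1,\infty)$. The slope of $\phi$ jumps by $s$ at $l$ and by some $j\in[0,\eta]$ at $r$. Put $B_l=slq(l)>0$ and $B_r=jrq(r)$. By (3), $x^2G''(x)\ge B_l+B_r$.

At $xe^\varepsilon$, use the single pool $(l_\varepsilon,r_\varepsilon)$ of Lemma 5. The payoff of the pooled review is the average of the line that agrees with $\phi$ on $[l,r]$. The total payoff therefore falls short of $G(xe^\varepsilon)$ only through experiences between the old and new endpoints. The shortfall at such a $y$ is at most $s|y-l|$ near $l$, and at most $(j+o(1))|y-r|$ near $r$. These integrate to $\frac12(B_l\alpha_l^2+B_r\alpha_r^2+o(1))\varepsilon^2$. Thus
$$x^2\,\underline\partial^2R_{n+1}(x)\ge\beta\big[B_l(1-\alpha_l^2)+B_r(1-\alpha_r^2)\big].$$

Under (4), take $\alpha_l=\alpha_r=-D/(A_l+A_r)\in(-1,0]$. Under (5), take $\alpha_l=0$ and $\alpha_r=-D/A_r$. The right side is positive in both cases, so $R_{n+1}$ is strictly convex.

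Now $R_2(x)=\beta\mathbb E(1-xZ)^+$ is convex on $[1,\infty)$. Hence so are all $R_n$ and their limit $R$. Applying the argument once more, with $n=\infty$, gives strict convexity. ∎

For the last lemma, put
$$h_n(y)=R_n(1)-R_n(y),\qquad z_n=1-R_n(1)/S_n,\qquad \omega(y)=\beta Sz\,\mathbb P(yZ<z).$$
Since $S_n(1-l)=\phi(l)\ge R_n(1)$, we have $l\le z_n<1$.

**Lemma 7.** *There is a constant $K$, depending only on an upper bound below $1$ for $\mathbb E\sqrt Z$, such that:*

(a) *$h_n(y)\le K(1+\log y)$ and $h(y)\ge1-z-\omega(y)$ for $y\ge1$.*

(b) *$S_n\mathbb E(z_n-Z)^+\ge1-z_n$ and $\beta S\,\mathbb E(z-Z)^+\le1+K$.*

(c) *If $R$ is convex on $[1,\infty)$ and $x>1$, then $\eta=h(r)/(r-1)$ and*
$$\beta\eta P\le x|R'(x)|\le\omega(x)+\eta P+\mathbb E\Big[\frac{Yh(Y)}{Y-1};\,Y>r\Big]\le\omega(x)+\eta x. \tag{6}$$

*Proof.* (a) Let $\bar h(y)$ be the expectation of the first $j\ge0$ with $y\Pi_j\le1$. By Markov's inequality,
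$$\bar h(y)\le\sum_{j\ge0}\min\{1,\sqrt y\,(\mathbb E\sqrt Z)^j\}\le K(1+\log y).$$
Suppose $h_n\le\bar h$, as is true for $n=0$. At $x>1$, pool a lower interval of experiences to odds $1$ and reveal the rest. This gives $R_{n+1}(x)\ge\beta R_n(1)-\mathbb E[\bar h(Y);Y>1]$. Also $R_{n+1}(1)\le R_n(1)+\beta^n\le1+\beta R_n(1)$, because $\delta R_n(1)\le1-\beta^n$. Therefore
$$h_{n+1}(x)\le1+\mathbb E[\bar h(Y);Y>1]=\bar h(x).$$
For the lower bound, apply (2) to the convex majorant $R(1)+S(z-y)^+$ of $R$, and use $\delta R(1)=1-z$.

(b) Let $a\in(0,1)$ solve $S_n\mathbb E(a-Z)^+=1-a$. If $j<n$ and $R_j(1)\le(1-a)S_j$, then
$$R_{j+1}(1)\le\beta S_j\big[1-a+\mathbb E(a-Z)^+\big]\le(1-a)S_{j+1}.$$
By induction $z_n\ge a$, which gives the first claim. At $x=1$, the single pool with lower cutoff $z$ gives $R(1)\ge\beta[R(1)+S\mathbb E(z-Z)^+-K]$, since $1+\log Z\le Z$. This gives the second claim.

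(c) The differentiable function $\beta G$ touches the convex function $R$ from above at $x$. Hence $xR'(x)=\beta\mathbb E[Y\phi'(Y)]$. By Lemma 6(a), $|\phi'|$ equals $S$ below $l$, $\eta=h(r)/(r-1)$ on $(l,r)$, and $|R'|$ above $r$. Convexity gives $|R'(y)|\le h(y)/(y-1)\le\eta$ for $y>r$. ∎

### A.2 Proof of Theorem 1

**Step 1. An equilibrium exists, and every equilibrium has value $W$.**

The Borel maximizer of Lemma 1 defines a stationary profile with value $W$. By (1), it is an equilibrium.

Now take any equilibrium. The odds are a martingale, so its normalized continuation value at a history with odds $x$ lies in $[S(x-1),Sx]$. Let $\Delta\le S$ be the supremum, over histories, of the distance between this value and $W(x)$. Each reviewer maximizes the expected continuation value, so comparison with (1) gives $\Delta\le\beta\Delta$. Thus $\Delta=0$, and all equilibrium rules are optimal.

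**Step 2. Optimal rules have the stated form.**

Properties 1–3 follow from Lemma 3. A block either equals $(l,r)$ or has a contact point above $1$. It is therefore bounded, by Lemma 4.

**Step 3. Two reviews per block suffice.**

If the conditional mean of $Y$ on a block is a contact point, pool the whole block. Otherwise take the nearest contact points on either side of the mean, which exist because the contact set is closed. The conditional law of an optimal $X$ is a mean-preserving spread of a law on these two points. That law is therefore feasible, and it is optimal by Lemma 3(a). ∎

### A.3 Proof of Theorem 2

Steps 1–4 prove part 1. Constants in these steps depend only on $f$ and $\beta$.

Let $\bar\gamma\in(0,\infty]$ be the limiting slope of $\log f$ at $-\infty$. The moment $\mathbb EZ^{-a}$ is finite for $0\le a<\bar\gamma$ and tends to infinity as $a\uparrow\bar\gamma$. Fix $0<\gamma<\gamma'<\bar\gamma$ with $\beta\mathbb EZ^{-\gamma}=1$. Then $f(t)=O(e^{\gamma't})$ as $t\to-\infty$.

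Call $\kappa$ a *bound for $R_n$* if it is a nonnegative combination of $1$, $y^{-\gamma}$ and $y^{-\gamma'}$, and $y^2R_n''\ge-\kappa$ on $(1,\infty)$ in the sense of distributions.

**Step 1. There is $K_0$ such that every bound $\kappa$ for $R_n$ gives**
$$x^2\,\underline\partial^2R_{n+1}(x)\ge\beta\big[x^2G''(x)-\mathbb E\kappa(xZ)-K_0x^{-\gamma'}\big],\qquad x>1. \tag{7}$$

Take a maximizing rule at $x$ with at most two reviews per block. The argument in Step 3 of the previous proof provides one for every $n$. We adapt it to the odds $xe^\varepsilon$, for small $\varepsilon$ of either sign.

*Cells.* If no review induces $X=1$, call the blocks *cells* and leave them unchanged.

Suppose instead that $X=1$ has probability $P_1>0$. Then
$$P_1(r-1)\le\mathbb E[(r-Y)^+;Y>l]=P(r-1),$$
so $P_1\le P$. We may therefore implement this review by a random fraction $P_1/P$ of the pool $(l,r)$. If the first block has a second review, it combines the rest of that pool with $(r,\hat r)$. The cells are now $(r,\hat r)$, if nonempty, and the other blocks.

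In this second case, replace the pool by $(l_\varepsilon,r_\varepsilon)$ from Lemma 5.

- For $x\le x_0$, move only $l$. Then $\alpha_l=-D/A_l$ is uniformly bounded, because $\delta\le l\le z_n\le1-\delta\beta\mathbb E(1-Z)^+$.
- For $x>x_0$, move only $r$. Then $|\alpha_r|<1$ by Lemma 5(c), and $rq(r)\le\bar rq(\bar r)=O(x^{-\gamma'})$.

A cell with left endpoint $r$ receives left endpoint $r_\varepsilon$. Every other cell is intersected with $(r_\varepsilon,\infty)$.

*The new rule.* In each nonempty new cell, apply the old rule to the conditional quantile of the experience. For the review that combines $(r,\hat r)$ with part of the pool, preserve the proportions of the two ingredients. This is feasible for small $\varepsilon$ because $P_1>0$. The rest of the pool induces odds $1$. Reveal all remaining experiences.

The endpoints of each surviving cell move by a factor of at most $e^{|\varepsilon|}$. By Lemma 5(a), so do all its conditional quantiles. Hence each review $m>1$ from a block now induces odds $m_\varepsilon$ with
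$$|\log(m_\varepsilon/m)|\le|\varepsilon| .$$
For small $\varepsilon$, every $m_\varepsilon$ stays above $1$ and in its original block. This is automatic except for the finitely many reviews from the first block or an enlarged cell.

*The shortfall.* First value each pooled review by the line that agrees with $\phi$ on its block. The payoff then differs from $G(xe^\varepsilon)$ only through experiences between a moved endpoint and its old position. There the difference is at most $S$ times the distance to the old endpoint, because it compares two nonincreasing $S$-Lipschitz functions that agree at that endpoint. This also covers the case where such experiences near $r$ are revealed. In that case no cell starts at $r$, so $r$ is a limit of contact points and $\phi(r)=R_n(r)$. By the two estimates above, these terms total at most $\frac12(K_0x^{-\gamma'}+o(1))\varepsilon^2$.

It remains to subtract $(\phi-R_n)(m_\varepsilon)$ for each review $m>1$ from a block. On the part of the block above $1$, the function $\phi-R_n$ is nonnegative, vanishes at $m$, and has second derivative at most $\kappa(y)/y^2$. Thus
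$$(\phi-R_n)(m_\varepsilon)\le\tfrac12(\kappa(m)+o(1))\varepsilon^2,$$
uniformly in $m$. The probabilities of the reviews converge in total variation as $\varepsilon\to0$, and $\kappa$ is bounded on $[1,\infty)$. Since $\kappa$ is convex, $\mathbb E\kappa(X)\le\mathbb E\kappa(Y)$. This proves (7).

**Step 2. For some $c_1>0$, we have $c_1y^{-\gamma}\le R(y)\le Sy^{-\gamma}$ for $y>2$.**

The convex function $Sy^{-\gamma}$ majorizes every $R_n$, by induction in (2).

For the lower bound, monotone likelihood ratios give a constant $K_1$ with
$$K_1\mathbb E[Y^{-\gamma};1\le Y\le2]\ge\mathbb E[Y^{-\gamma};Y\le2]\qquad\text{for all }x\ge2.$$
Let $g(y)$ equal $0$ on $(0,1)$, $K_1y^{-\gamma}$ on $[1,2]$, and $y^{-\gamma}$ above $2$. For $x>2$ we have $g(x)\le\beta\mathbb Eg(xZ)$ and $R(x)\ge\beta\mathbb ER(xZ)$. Choose $c_1$ with $c_1g\le R$ on $(0,2]$. Then $\sup(c_1g-R)^+\le\beta\sup(c_1g-R)^+$, so $c_1g\le R$ everywhere.

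**Step 3. There are $c_2,K_2>0$ such that every bound $\kappa$ for $R$ gives**
$$x^2R''\ge-\beta\mathbb E\kappa(xZ)+c_2x^{-\gamma}-K_2x^{-\gamma'}\quad\text{on }(1,\infty). \tag{8}$$

The price function at $x$ satisfies $\phi\ge R$ and $\phi(x)\le G(x)\le Sx^{-\gamma}/\beta$. Choose $\xi\in(0,1)$ with $c_1\xi^{-\gamma}\ge3S/\beta$. For $x>2/\xi$,
$$x\,\phi''([\xi x,2x])\ge\phi(\xi x)+\phi((2-\xi)x)-2\phi(x)\ge Sx^{-\gamma}/\beta .$$
The density $f$ is bounded away from zero on $[\log\xi,\log2]$. By (3), $x^2G''(x)$ is therefore at least a positive constant times $x^{-\gamma}$. Substitute this in (7), and take $K_2$ large enough to cover $x\le2/\xi$.

**Step 4. $R$ is strictly convex above some $y_0>1$, and part 1 follows.**

Let $N=\beta K_0/\delta$. Since $R_2$ is convex on $[1,\infty)$ and $G''\ge0$, (7) shows inductively that the constant $N$ is a bound for every $R_n$. It is then a bound for $R$.

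Choose $x_1>1$ beyond which the last two terms of (8) have a positive sum. Put $N'=N(2x_1)^\gamma$. If $\beta^jN+N'y^{-\gamma}$ is a bound, so is $\beta^{j+1}N+N'y^{-\gamma}$. To see this, use (8) on $(x_1,\infty)$ and the bound $N$ on $(1,2x_1)$. Letting $j\to\infty$ shows that $N'y^{-\gamma}$ is a bound.

If $ay^{-\gamma}+by^{-\gamma'}$ is a bound, (8) gives
$$x^2R''\ge-(a-c_2)x^{-\gamma}-b'x^{-\gamma'}$$
for some finite $b'\ge0$. After finitely many repetitions, the coefficient of $x^{-\gamma}$ on the right is positive. Since $\gamma'>\gamma$, $R$ is strictly convex above some $y_0$.

No block can contain a contact point above $y_0$. By Lemmas 4 and 5(a), all blocks, at all $x$, lie below $\bar y=\max\{\bar r,\,y_0+S/\zeta\}$. This proves part 1.

**Step 5. Construction of the distributions for part 2.**

Let $f_0$ be a bounded continuous density, positive exactly on $(-2,\infty)$, with $\int e^tf_0(t)\,dt<\infty$. For $i\ge1$, define recursively
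$$t_i=-i^2-i,\qquad \varepsilon_i=4^{-i}\Big/\Big(1+\sum_{j<i}\sup f_j\Big).$$
Let $f_i$ be a continuous density that is positive exactly on $(-(i+1)^2-1,-i^2)$ and has mass at least $1-\varepsilon_i^2$ on $[t_i,t_i+\varepsilon_i^2]$. Then $f=\sum_{i\ge0}2^{-i-1}f_i$ is a positive continuous density. Translate all the $f_i$ and $t_i$ by a common amount so that $\int e^tf(t)\,dt=1$.

Let $\varphi$ be the standard normal density. Let $\chi$ be the increasing $C^1$ bijection of $\mathbb R$ that carries $\varphi$ to the density $(1+e^t)f(t)/2$. Set
$$f_L=2\varphi/(1+e^\chi),\qquad f_H=e^\chi f_L .$$
These densities are positive, bounded and $C^1$. Their log-likelihood ratio $\chi$ increases from $-\infty$ to $\infty$, and has density $f$ under $f_L$. An increasing affine change of utilities gives them means $L$ and $H$. Thus the assumptions of Smirnov and Starkov hold.

**Step 6. For these distributions, $R$ is not convex on any half-line.**

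Suppose it is convex on a half-line. By Lemma 4, choose $\zeta>0$ with $R(y)\le R(1)-2\zeta(y-1)$ on $[1,2]$ and $R(1)+2\zeta<S$.

Let $R^\flat$ agree with $R$ above a large $y_2>2$ and follow a tangent line below it. As $y_2\to\infty$, $R^\flat(0)\to R(\infty)<R(1)$, so we may assume $R^\flat<R(1)$. Choose $y_3$ with $(R(1)-\zeta)(1-y_2/y_3)\ge R(2)$. For $a=1,2$, put
$$\phi_a(y)=\max\big\{S(1-y),\ R(1)-a\zeta(y-1),\ (R(1)-\zeta)(1-y/y_3),\ R^\flat(y)\big\}.$$
These are bounded convex majorants of $R$. They equal $R$ near $0$ and near $\infty$, and they equal $R(1)-a\zeta(y-1)$ near $1$.

Take $x=e^{-t_i}$ and $\varepsilon=\varepsilon_i$, with $i$ large. Convexity and (2) give
$$0\le R((1+\varepsilon)x)+R((1-\varepsilon)x)-2R(x)\le\beta\,\mathbb E\big[\phi_2((1+\varepsilon)Y)+\phi_1((1-\varepsilon)Y)-2R(Y)\big].$$
Split the expectation according to the components $f_j$.

- For $j>i$ we have $Y\le e^{-i-1}$, and the integrand vanishes.
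- For $j=i$ we have $1\le Y\le e^{\varepsilon^2}$, except with conditional probability at most $\varepsilon^2$. The contribution is $2^{-i-1}(-\zeta\varepsilon+O(\varepsilon^2))$.
- For $j<i$ we have $Y\ge e^{i-1}$, and the integrand is a second difference of $\phi_1$. By (3), the total contribution is $O(\varepsilon^2\sum_{j<i}\sup f_j)=O(4^{-i}\varepsilon)$.

The sum is negative for large $i$, a contradiction.

If an optimal rule revealed all sufficiently high experiences, then $R$ would equal its convex price function on a half-line. So every optimal rule pools arbitrarily high experiences. Since blocks are bounded, it does so in infinitely many of them. ∎

### A.4 Proof of Theorem 3

**Step 1. Part 1 holds.**

The first claim is Lemma 6(a). If $R$ is not convex on $[1,\infty)$, then by continuity it is not convex on $(y_1,\infty)$ for some $y_1>1$. A thin lower tail implies that $\mathbb E[xZ\mid xZ<y_1]\to y_1$ as $x\to\infty$. For large $x$, every single-pool rule therefore has upper cutoff below $y_1$. If such a rule were optimal, Lemma 3(a) would give $R=\phi$ on $(y_1,\infty)$, a contradiction.

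**Step 2. For small $\beta$, condition (4) always holds.**

For $x\ge x_0$, use Lemma 5(c). As $\beta\to0$, the interval $[\delta,\bar r]\supseteq[l,r]$ shrinks to $\{1\}$ and $x_0$ stays bounded. Hence, uniformly in $n$ and in $1\le x\le x_0$,
$$\frac{A_l+A_r}{P}\ge\frac{r-l}{\log(r/l)}\cdot\frac{\min_{[l,r]}q}{\max_{[l,r]}q}\to1 .$$
This gives (4). Part 2 follows from Lemma 6 and Theorem 1.

**Step 3. With a thin lower tail, $R$ is not convex on $[1,\infty)$ for $\beta$ near one.**

Suppose it is convex along a sequence $\beta\to1$. By Lemma 7(b), $z\to0$. For fixed $y>1$, the same bound gives
$$\omega(y)\le(1+K)\frac{z\,\mathbb P(Z<z/y)}{\mathbb E(z-Z)^+}\le\frac{(1+K)\,\mathbb P(Z<z/y)}{(1-y^{-1/2})\,\mathbb P(Z<z/\sqrt y)}\to0 .$$

Fix $x>1$. Since $l\le z\to0$, the cutoff $r$ tends to the number $r_0(x)>1$ defined by $\mathbb E[xZ\mid xZ<r_0(x)]=1$. Lemma 7(a) and (6) now give
$$\liminf|R'(2)|\ge\frac{\mathbb P(2Z<r_0(2))}{2(r_0(2)-1)}>0,\qquad \limsup|R'(x)|\le\frac{K(1+\log r_0(x))}{r_0(x)-1}.$$
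As $x\downarrow1$, $r_0(x)\to\infty$. So for some $x\in(1,2)$ we eventually have $|R'(x)|<|R'(2)|$. This is impossible for a decreasing convex function. Part 3 follows from part 1. ∎

### A.5 Proof of Theorem 4

Here $\log Y$ is normal with variance $d^2$. Its mean is $\log x-d^2/2$ in state $L$ and $\log x+d^2/2$ in state $H$. Since $\mathbb E\sqrt Z=e^{-d^2/8}$, one constant $K$ serves in Lemma 7 for all $d\ge1$.

**Step 1. Part 1 holds.**

Let $J=\mathbb E[(Y-1)\log Y\mid l<Y<r]$. Differentiating the normal density in the proof of Lemma 5(b) gives $D=PJ/d^2$. So (4) says that $J<d^2/2$.

Put $\lambda=\log(1/l)\le\Lambda$. By symmetry, $\mathbb E[Z\mid l<Z<1/l]=1$. Hence $r\le1/l$ by Lemma 5(a).

Compare the conditional density of $t=\log Y$ on the pool with the density proportional to $e^{-t/2}$ on $[-\lambda,\lambda]$. Both give $e^t$ mean one. Their ratio is log-concave, so the first exceeds the second on an interval. Subtracting from a convex function of $y=e^t$ its chord over that interval shows that its expectation is weakly larger under the second density. For the convex function $(y-1)\log y$, this yields
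$$J\le2\lambda\coth(\lambda/2)-4<\min\{\lambda^2/3,\ 2\lambda\}. \tag{9}$$

If $\log(1/\delta)\le d^2/4$, then (4) follows at once. Next, $\mathbb E(1-\Pi_j)^+$ is the total variation distance between two unit-variance normal laws whose means differ by $d\sqrt j$. It is at most $d\sqrt{j/(2\pi)}$. For $\beta\le5/6$, the Cauchy–Schwarz inequality gives
$$\Lambda^2\le\frac{d^2}{2\pi}\cdot\frac\beta\delta\log\frac1\delta\le\frac{5\log6}{2\pi}d^2<\frac32d^2 .$$
So (4) holds again. Apply Lemma 6 and Theorem 1.

In the remaining steps $d\to\infty$ along a sequence. The *exponent* of a positive quantity $Q$ is $\lim d^{-2}\log Q$, taken along a subsequence where necessary.

**Step 2. Below the threshold, (4) or (5) always holds for large $d$.**

Suppose not. Then along a sequence with $\log(1/\delta)\le(\frac{961}{512}-\varepsilon)d^2$, there are $n$ and $x>1$ such that $R_n$ is convex on $[1,\infty)$ and both conditions fail.

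By (9), $\lambda\ge d^2/4$. By Lemma 5(c), $\log x-d^2/2\le\log r$, and we know that $\log r\le\lambda\le2d^2$. So $x$, $r$ and $1/l$ have finite exponents, which we denote by $u$, $\rho$ and $k+\frac12$. They satisfy
$$u,\rho\ge0,\qquad k\ge-\tfrac14,\qquad u-\tfrac12\le\rho\le k+\tfrac12 .$$

*Location of the pool.* By the normal tail estimate, $P$ has exponent $-\mu$, where $\mu=\frac12\min\{k+u,0\}^2\le\frac1{32}$. The pool has mean one, so $P$ also equals $x$ times the probability of the pool in state $H$. Comparing exponents gives
$$\big((u+\tfrac12-\rho)^+\big)^2=2u+2\mu . \tag{10}$$
The left side is at most $1$, so $u\le\frac12$.

The failure of (4) gives $d^2/2\le J\le\log r-\mathbb E[\log Y\mid Y<1]$. In the limit this reads $\frac12\le\rho+\frac12-u$, so $\rho\ge u$. Then (10) yields $u\le\frac18$. It also yields $\rho>0$, since $\rho=0$ would force $u=0$ and $\mu=\frac18$.

*The lower cutoff.* By Lemmas 6(a) and 7(a), $\eta=h_n(r)/(r-1)\le e^{(-\rho+o(1))d^2}\to0$. The line on the first block passes through $(l,S_n(1-l))$ and $(1,S_n(1-z_n))$. Therefore
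$$sl=S_nz_n-\eta .$$
Lemma 7(b) gives $S_nz_n\mathbb P(Z<z_n)\ge1-z_n$. As $S_n\ge1$, this implies $S_nz_n\ge\frac12$. Since $sl\le S_nl\le S_nz_n$, we obtain $z_n/l\to1$ and
$$sl\ge(1-o(1))/\mathbb P(Z<z_n).$$
So $sl$ has exponent at least $\frac12(k^+)^2$. If $k\ge0$, then $s\le1/\delta$ gives $\frac12(k+1)^2<\frac{961}{512}=\frac12(\frac{31}{16})^2$. In every case, $k<\frac{15}{16}$.

*The contradiction.* The ratio of the left side of (5) to its right side has exponent at least
$$\Xi=\tfrac12(k^+)^2-\tfrac12(k+u)^2+2\rho-\tfrac12(\rho-u+\tfrac12)^2+2\mu .$$
If $\rho>u+\frac12$, then (10) gives $u=\mu=0$ and $k\ge0$. In that case $\Xi=\rho-\frac12(\rho-\frac12)^2$, which is positive because $\frac12<\rho<\frac{23}{16}$.

If $\rho\le u+\frac12$, then (10) reduces $\Xi$ to
$$\Xi=\rho+\tfrac12(k^+)^2-\tfrac12\big((k+u)^+\big)^2 .$$
When $k+u\le0$, this equals $\rho>0$. Otherwise $\mu=0$ and $\rho=\frac12(1-\sqrt{2u})^2\ge\frac18$, so
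$$\Xi\ge\tfrac18-k^+u-\tfrac12u^2>\tfrac18-\tfrac{15}{128}-\tfrac1{128}=0 .$$
Thus (5) holds for large $d$, a contradiction. Lemma 6 and Theorem 1 give the first claim of part 2.

**Step 3. Above the threshold, $R$ is not convex on $[1,\infty)$ for large $d$.**

Suppose it is convex along a sequence with $\log(1/\delta)\ge(\frac{961}{512}+\varepsilon)d^2$. Choose $k_0>\frac{15}{16}$ with $\frac12(k_0+1)^2<\frac{961}{512}+\varepsilon$. Lemma 7(b) gives
$$\beta Sz\,\mathbb P(Z<z/2)\le2(1+K).$$
Hence $z\le e^{-(k_0+1/2)d^2}$ for large $d$, and
$$\omega(y)\le2(1+K)\,\frac{\mathbb P(Z<z/y)}{\mathbb P(Z<z/2)} .$$
For $y\ge2$ this ratio is nondecreasing in $z$, because the normal distribution function is log-concave. So for fixed $u>0$, the exponent of $\omega(e^{ud^2})$ is at most $-(k_0u+u^2/2)$.

Fix $u\in(0,\frac18]$ and let $x=e^{ud^2}$. Since $l\le z$, we have $P\to1$. Therefore $\mathbb E[Y;Y<r]\to1$, so the event $\{Y<r\}$ has probability $(1+o(1))/x$ in state $H$. It follows that $r$ has exponent
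$$\rho(u)=u+\tfrac12-\sqrt{2u}=\tfrac12(1-\sqrt{2u})^2\ge\tfrac18 .$$

We now estimate the terms of (6).

- By Lemma 7(a), $1-o(1)\le h(r)\le K(1+\log r)$. So $\eta P$ has exponent $-\rho(u)$.
- The expectation is at most $2K\,\mathbb E[1+\log Y;Y>r]$. This has exponent $-\frac12(\rho(u)-u+\frac12)^2=-\rho(u)$.
- At $u=\frac18$ we have $k_0u+u^2/2>\frac18=\rho(u)$. So $\omega(x)$ has a smaller exponent whenever $u$ is close enough to $\frac18$.

For these $u$, (6) shows that $|R'(e^{ud^2})|$ has exponent
$$-u-\rho(u)=-\tfrac14-\big(\sqrt{2u}-\tfrac12\big)^2 .$$
This is strictly larger at $u=\frac18$ than at slightly smaller $u$. But $|R'|$ is nonincreasing when $R$ is decreasing and convex, a contradiction. Part 1 of Theorem 3 completes the proof. ∎
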